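\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}

\begin{document}
\title{\Large\bf Robin Problems with Arbitrary Non-negative Coefficients on Rough Domains: Criteria for H\"older Regularity, the Harnack Inequality, and Absolute Continuity
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 35J25; Secondary 35B65, 35J08, 31B15.
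\endgraf{\it Key words and phrases}. Robin problem, uniform domain, Wiener integral, H\"older regularity, Green's function, harmonic measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded one-sided non-tangentially accessible domain, and let $A$ be a real, bounded, uniformly elliptic matrix. We study the Robin problem for $-\mathrm{div}(A\nabla\cdot)$ when the boundary term $\beta\,d\sigma$ is any non-zero measure $\mu\ge0$ that does not charge polar sets. The boundary need not be Ahlfors regular. We give a condition on $\mu$, independent of $A$, which is necessary and sufficient for the global H\"older regularity of weak solutions. We also characterize the measures $\mu$ for which the Harnack inequality holds up to the boundary, and we bound Green's function from both sides. As an application, we identify the null sets of the Robin harmonic measure. If $\sigma(B(x,r))\lesssim r^s$ with $s>n-2$, this measure is quantitatively mutually absolutely continuous with $\sigma$ for every non-zero $0\le\beta\in L^1(\sigma)$, and the exponent $1$ cannot be lowered. Earlier theorems of Wang, Yang, and Yang and of Mayboroda and Pacati cover $\beta\in L^q(\sigma)$ with $q>s/(s+2-n)$. We show that H\"older regularity can fail when $q=s/(s+2-n)$.
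\end{abstract}

\section{Introduction and main results}

Let $n\ge2$, $s\in(n-2,n)$, and $\tau:=s+2-n$. Let $\Omega\subset\R^n$ be a bounded one-sided non-tangentially accessible (for short, NTA) domain and $\sigma$ an $s$-dimensional measure on $\pO$. This article concerns the Robin problem
\begin{equation}\label{RP}\tag{RP}
\begin{cases}
-\mathrm{div}(A\nabla u)=0&\text{in }\Omega,\\
A\nabla u\cdot\mathbf n+\beta u=f&\text{on }\pO,
\end{cases}
\end{equation}
where $\mathbf n$ stands for the outward normal and $\beta\ge0$. We determine exactly for which $\beta$ the solutions are H\"older continuous on $\Ob$, for which $\beta$ the Harnack inequality holds up to the boundary, and for which $\beta$ the harmonic measure of \eqref{RP} is mutually absolutely continuous with $\sigma$.

On Lipschitz domains with bounded $\beta$, global H\"older regularity is due to Nittka \cite{N}. For constant $\beta$, David et al.\ \cite{DDEMM} proved all three properties on one-sided NTA domains whose boundaries are Ahlfors regular or of mixed dimension. Sharp bounds for Green's function in that setting followed in \cite{DDEFMM} for $n\ge3$. Variable coefficients were treated by Wang, Yang, and Yang \cite{WYY}, whose work is the starting point of this article, and by Mayboroda and Pacati \cite{MP}. Both take $\sigma$ to be $s$-Ahlfors regular and cover $\beta\in L^q(\sigma)$ with $q>s/\tau$. The endpoint $q=s/\tau$ is discussed in Remark \ref{rem-end}. More recently, Hara \cite{H1,H2} obtained boundary comparison principles on uniform domains which apply to Robin conditions. These control the quotient of two positive solutions, whereas we are concerned with the size and the regularity of a single solution.

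We work under the following assumptions. Throughout, $\delta(x):=\mathrm{dist}(x,\pO)$ and $\Omega(x,r):=\Omega\cap B(x,r)$.

\begin{assumption}\label{A}
The bounded domain $\Omega\subset\R^n$, $n\ge2$, is \emph{uniform}: there is $M_0\ge1$ such that any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $M_0|x-y|$, each point $z$ of which cuts off a subarc, ending at $x$ or at $y$, of length at most $M_0\delta(z)$. We normalize $\mathrm{diam}\,\Omega=1$. The matrix $A$ is real and measurable and, for some $\lambda\in(0,1]$, satisfies $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\lambda^{-1}|\xi|$ for all $\xi\in\R^n$.
\end{assumption}

Uniform domains are the same as one-sided NTA domains, that is, domains with interior corkscrews and Harnack chains (see \cite{AHMNT}). A constant is called \emph{structural} if it depends only on $n$, $M_0$, and $\lambda$. For $x\in\Ob$ and $r\in(0,1]$, we fix a \emph{corkscrew point} $x_r$ with $B(x_r,2c_0r)\subset\Omega(x,r)$, where $c_0>0$ is structural. A set is \emph{polar} if its $W^{1,2}(\R^n)$-capacity is zero, and ``q.e.'' means outside a polar set.

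\begin{assumption}\label{B}
$\mu$ is a non-zero Borel measure on $\pO$, with values in $[0,\infty]$, which vanishes on polar sets.
\end{assumption}

The next assumption is needed only in statements that involve $\sigma$.

\begin{assumption}\label{C}
$\sigma$ is a non-zero Borel measure on $\pO$ and $\sigma(B(x,r))\le C_\sigma r^s$ for all balls, where $s\in(n-2,n)$.
\end{assumption}

Such a $\sigma$ vanishes on polar sets (Lemma \ref{le-trace}). Hence $\mu=\beta\sigma$ satisfies Assumption \ref{B} for \emph{every} Borel function $\beta:\pO\to[0,\infty]$ that is not zero $\sigma$-a.e. Robin conditions given by measures were studied by Arendt and Warma \cite{AW}. They include the Dirichlet and the mixed Dirichlet--Neumann conditions.

Let $H:=W^{1,2}(\Omega)$. Values at points $x\in\Ob$ are always understood as $u(x):=\lim_{r\to0}\fint_{\Omega(x,r)}u\,dy$. For $u\in H$ this limit exists q.e. Let $V:=H\cap L^2(\mu)$ and
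$$
\|u\|_V^2:=\int_\Omega|\nabla u|^2\,dx+\int u^2\,d\mu,\qquad
\E(u,\varphi):=\int_\Omega A\nabla u\cdot\nabla\varphi\,dx,\qquad
\E_\mu(u,\varphi):=\E(u,\varphi)+\int u\varphi\,d\mu.
$$
For $\gamma\in(0,2]$, let $\M^\gamma$ be the space of signed Borel measures $\nu$ on $\Ob$ with
$$\|\nu\|_\gamma:=\sup_{x\in\R^n,\ r\in(0,1]}r^{2-n-\gamma}|\nu|(B(x,r))<\infty.$$

\begin{definition}
The \emph{weak solution with data} $\nu\in\M^\gamma$ is the function $u_\nu\in V$ such that $\E_\mu(u_\nu,\varphi)=\int\varphi\,d\nu$ for all $\varphi\in V$. Problem \eqref{RP} is the case $\mu=\beta\sigma$ and $\nu=f\sigma$.

For an open set $U\subset\R^n$, let $H_c(U)$ consist of the functions in $H$ that vanish outside a compact subset of $U$. A function $u$ is a \emph{$\mu$-solution in $U$} if $\eta u\in V$ for all $\eta\in C_c^\infty(U)$ and $\E_\mu(u,\varphi)=0$ for all $\varphi\in V\cap H_c(U)$.
\end{definition}

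All the criteria are expressed through the \emph{capacity density} of $\mu$,
\begin{equation}\label{kappa}
\kappa(x,r):=r^{2-n}\inf_{z\in H}J_{x,r}(z),\qquad
J_{x,r}(z):=\int_\Omega\left(|\nabla z|^2+\frac{z^2}{r^2}\right)dy+\int_{B(x,r)}(1-z)^2\,d\mu,
\end{equation}
and its \emph{Wiener integral}
$$\W(x;r,R):=\int_r^R\kappa(x,t)\,\frac{dt}t,\qquad x\in\Ob,\quad 0\le r\le R.$$
They do not involve $A$. They are versions of the $\mu$-capacity and the Wiener integral of Dal Maso and Mosco \cite{DM}. Taking for $z$ a cutoff function or $0$, we see that
\begin{equation}\label{kbound}
\kappa(x,r)\le\min\{C_n,\ r^{2-n}\mu(B(x,r))\}.
\end{equation}

The main result is the following characterization.

\begin{theorem}\label{th-holder}
Let Assumptions \ref{A} and \ref{B} hold. For any $\gamma\in(0,2]$ and $\nu\in\M^\gamma$, the weak solution $u_\nu$ exists, is unique, and is bounded. Moreover, the following statements are equivalent.
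\begin{itemize}
\item[\rm(i)] For any $\gamma\in(0,2]$, there exist $\alpha,C>0$ such that $\|u_\nu\|_{C^{0,\alpha}(\Ob)}\le C\|\nu\|_\gamma$ for all $\nu\in\M^\gamma$.
\item[\rm(ii)] For some $\gamma$ and some $0\le\nu\in\M^\gamma$, the solution $u_\nu$ is H\"older continuous on $\Ob$ and is not identically zero.
\item[\rm(iii)] There exist $\varepsilon,C>0$ such that
\begin{equation}\label{crit}
\kappa(x,r)\,e^{-\W(x;r,1)}\le Cr^\varepsilon\qquad\text{for all }x\in\pO\text{ and }r\in(0,1].
\end{equation}
\end{itemize}
If \eqref{crit} holds without the exponential factor, then {\rm(i)} holds for every $\alpha\in(0,\alpha_0)$ with $\alpha\le\min\{\varepsilon,\gamma\}$, where $\alpha_0$ is structural.
\end{theorem}

\begin{corollary}\label{cor}
Let Assumptions \ref{A} and \ref{C} hold, and let $\mu=\beta\sigma\ne0$ with $\beta:\pO\to[0,\infty]$ Borel. If \eqref{crit} holds, then, for any $p\in(s/\tau,\infty]$, there exist $\alpha,C>0$ such that the weak solution of \eqref{RP} satisfies
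$$\|u\|_{C^{0,\alpha}(\Ob)}\le C\|f\|_{L^p(\sigma)}.$$
Conversely, if $\beta\in L^1(\sigma)$ and the solution with $f\equiv1$ is H\"older continuous on $\Ob$, then \eqref{crit} holds.
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(i)] If $\beta\in L^q(\sigma)$ with $q>s/\tau$, then $\kappa(x,r)\le Cr^{\tau-s/q}$ by \eqref{kbound}. Thus Corollary \ref{cor} contains the global H\"older theorem of \cite{WYY} in this range, with any $\alpha<\alpha_0$ such that $\alpha\le\tau-s/\min\{p,q\}$, and it needs no lower bound on $\sigma$. Condition \eqref{crit} also allows coefficients that are not integrable, such as $|x-x_0|^{-a}$ with $a$ arbitrarily large (Proposition \ref{pro-ex}).
\item[(ii)] H\"older regularity holds for one matrix $A$ if and only if it holds for all of them.
\item[(iii)] The closest characterizations known to us are those of Carleson and Totik \cite{CT} and To\'okos \cite{T}. They concern the H\"older continuity, at a given point and under a cone condition, of the Dirichlet Green function of the Laplacian. There the solution vanishes on the boundary, and the issue is the growth of a Wiener sum. In the Robin problem two mechanisms compete. Condition \eqref{crit} says that, at every point and scale, either the boundary condition is close to the Neumann one, or the solution has already become small.
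\end{itemize}
\end{remark}

The necessity of \eqref{crit} rests on the two-sided estimate in the next theorem, which takes the place of the Harnack inequality for a general $\mu$.

\begin{theorem}\label{th-harnack}
Let Assumptions \ref{A} and \ref{B} hold. There exist structural constants $K,C$ with the following property. If $x\in\Ob$, $0<r\le R\le1/K$, and $u\ge0$ is a $\mu$-solution in $B(x,KR)$, then
\begin{equation}\label{two}
C^{-1}e^{-C\W(x;r,R)}u(x_R)\le\fint_{\Omega(x,r)}u\,dy\le\sup_{\Omega(x,r)}u\le Ce^{-\W(x;r,R)/C}u(x_R).
\end{equation}
The value $u(x)$ exists and obeys the same bounds with $r=0$. Furthermore, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] There exists $C_\mu$ such that $\sup_{\Omega(x,R)}u\le C_\mu\inf_{\Omega(x,R)}u$ whenever $x\in\pO$, $R\in(0,1/K]$, and $u\ge0$ is a $\mu$-solution in $B(x,2KR)$.
\item[\rm(ii)] $\sup_{x\in\pO}\W(x;0,1)<\infty$.
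\item[\rm(iii)] $\sup_{x\in\pO}\int_0^1\mu(B(x,t))\,t^{1-n}\,dt<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The upper bound in \eqref{two} is the Robin analogue of Maz'ya's classical estimate for the Dirichlet problem and of the estimate in \cite{DM} for relaxed Dirichlet problems. We prove it by the method of Gariepy and Ziemer \cite{GZ}. The main step is the lower bound. It comes from a comparison with Neumann solutions whose error is \emph{linear} in $\kappa$ (Lemma \ref{le-comp}), followed by a Campanato type iteration for the oscillation of $u$ divided by its mean.
\end{remark}

We turn to Green's function. For $y\in\Ob$ and $r\in(0,1]$, let
$$P(y,r):=\sup\left\{\fint_{\Omega(y,r)}\varphi^2\,dx:\ \varphi\in V,\ \|\varphi\|_V\le1\right\}.$$

\begin{theorem}\label{th-green}
Let Assumptions \ref{A} and \ref{B} hold, and let $x\in\Omega$. There is a unique non-negative $\mu$-solution $G(x,\cdot)$ for the matrix $A^T$ in $\R^n\setminus\{x\}$ such that
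\begin{equation}\label{rep}
u_\nu(x)=\int G(x,y)\,d\nu(y)\qquad\text{whenever }\gamma\in(0,2],\ \nu\in\M^\gamma,\ x\notin\mathrm{supp}\,\nu.
\end{equation}
For any $y\in\Ob\setminus\{x\}$, with $r:=|x-y|$ and a structural constant $C$,
\begin{equation}\label{green}
C^{-1}e^{-C[\W(x;0,r)+\W(y;0,r)]}\le\frac{G(x,y)}{P(y,r)}\le Ce^{-[\W(x;0,r)+\W(y;0,r)]/C}.
\end{equation}
Here $P(y,r)\ge C^{-1}r^{2-n}$. Also, $P(y,r)\le C_\mu r^{2-n}$ if $n\ge3$ and $P(y,r)\le C_\mu\log(2/r)$ if $n=2$, where $C_\mu$ depends only on $\Omega$ and $\mu$.
\end{theorem}

This adds decay factors and a lower bound to the pointwise estimate of \cite{WYY}. For constant $\beta$ and $n\ge3$, the comparison with the Dirichlet Green function in \cite{DDEFMM} is more precise than \eqref{green}.

Under Assumption \ref{C}, \eqref{rep} shows that $u_{f\sigma}(x)=\int f\,d\omega^x$ for bounded Borel $f$, where
$$d\omega^x:=G(x,\cdot)\,d\sigma.$$
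This is the \emph{Robin harmonic measure} in the normalization of \cite{WYY}. The one in \cite{DDEMM,MP} is $\beta\omega^x$.

\begin{theorem}\label{th-ac}
Let Assumptions \ref{A}, \ref{B}, and \ref{C} hold, and let $x\in\Omega$. A Borel set $E\subset\pO$ satisfies $\omega^x(E)=0$ if and only if $\W(y;0,1)=\infty$ for $\sigma$-a.e.\ $y\in E$. Consequently, $\sigma\ll\omega^x\ll\sigma$ if and only if $\W(\cdot\,;0,1)<\infty$ $\sigma$-a.e. This is the case whenever $\mu$ is finite, in particular when $\mu=\beta\sigma$ with $\beta\in L^1(\sigma)$.
\end{theorem}

\begin{theorem}\label{th-quant}
Let Assumptions \ref{A}, \ref{B}, and \ref{C} hold, with $\mu$ finite. Let $x_0\in\pO$, $r\in(0,1/K]$, $\Delta:=B(x_0,r)\cap\pO$, and $x\in\Omega\setminus B(x_0,2Kr)$. For any Borel set $E\subset\Delta$ with $\sigma(E)>0$, put
$\Lambda(E):=1+C_\sigma r^\tau\mu(B(x_0,2r))/\sigma(E)$. Then
\begin{equation}\label{quant}
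C^{-1}\Lambda(E)^{-C}\frac{\sigma(E)}{\sigma(\Delta)}\le\frac{\omega^x(E)}{\omega^x(\Delta)}\le C\Lambda(\Delta)^C\frac{\sigma(E)}{\sigma(\Delta)},
\end{equation}
where $C$ depends only on $n,M_0,\lambda$, and $s$. The estimate remains true if both $\Lambda(E)$ and $\Lambda(\Delta)$ are replaced by $\exp\sup_{y\in\Delta}\W(y;0,r)$.
\end{theorem}

If $\beta\in L^q(\sigma)$ with $q>s/\tau$, then $\W(y;0,r)\le C\|\beta\|_{L^q(B(x_0,2r),\sigma)}r^{\tau-s/q}$ on $\Delta$. So the last assertion gives the small-scale estimate of \cite{WYY} in this range. The following examples show where these results stop.

\begin{proposition}\label{pro-ex}
Let Assumptions \ref{A} and \ref{C} hold, and suppose that $\sigma(B(x,r))\ge C_\sigma^{-1}r^s$ for $x\in\pO$ and $r\in(0,1]$. Fix $x_0\in\pO$ and, for $a\ge0$ and $b\in\R$, let
$$\beta_{a,b}(x):=|x-x_0|^{-a}\left(\log\frac e{|x-x_0|}\right)^{-b}.$$
\begin{itemize}
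\item[\rm(i)] For $\mu=\beta_{a,b}\sigma$, condition \eqref{crit} fails if and only if $a=\tau$ and $b>0$.
\item[\rm(ii)] For $\mu=\beta_{\tau,1}\sigma$, we have $\W(x_0;0,1)=\infty$. Moreover, $\inf\beta_{\tau,1}>0$ and, if $n\ge3$, $\beta_{\tau,1}\in L^{s/\tau}(\sigma)$.
\item[\rm(iii)] There exists $\beta\ge1$ in $\bigcap_{q\in(0,1)}L^q(\sigma)$ such that $\omega^x=0$ for all $x\in\Omega$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem-end}
For $n\ge3$, the endpoint $\beta\in L^{s/\tau}(\sigma)$ is admitted in \cite[(1.1)]{WYY}, although not in the abstract of that paper. For such $\beta$, Lemma \ref{le-trace} gives $V=H$, so our weak solutions are those of \cite{WYY}. Take $\beta=\beta_{\tau,1}$. By Corollary \ref{cor}, the solution with $f\equiv1$ is not H\"older continuous. By \eqref{two}, $G(x,y)\to0$ as $y\to x_0$. Hence the Harnack inequality fails in all small balls centered at $x_0$, and so does the lower bound in \eqref{quant} without the factor $\Lambda(E)^{-C}$. The endpoint must therefore be excluded from the three corresponding theorems of \cite{WYY}.
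\end{remark}

Section \ref{S2} collects known tools and proves existence and boundedness of weak solutions. Theorems \ref{th-holder}, \ref{th-harnack}, and \ref{th-green} are proved in Sections \ref{S3}, \ref{S4}, and \ref{S5}. Section \ref{S6} treats harmonic measure and Section \ref{S7} the examples.

We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Unless stated otherwise, the constants $c,C>0$ are structural, apart from a dependence on the exponents $\gamma$ and $p$ where these occur. Suprema and infima of Sobolev functions are essential ones. A \emph{cutoff between} $B(x,jr)$ and $B(x,(j+1)r)$ is a smooth function $\eta$ with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/r$, equal to $1$ on the first ball and compactly supported in the second. Integrals with no measure indicated are taken over subsets of $\Omega$ with respect to Lebesgue measure.

\section{Preliminaries}\label{S2}

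Assumptions \ref{A} and \ref{B} are in force from now on. By the corkscrew condition, $|\Omega(x,r)|\sim r^n$ for $x\in\Ob$ and $0<r\lesssim1$. The same condition makes $\pO$ porous. Hence (see \cite{L}) there is a structural $\vartheta>0$ such that
\begin{equation}\label{porous}
|\{y\in\Omega(x,4r):\delta(y)<tr\}|\lesssim t^\vartheta r^n\qquad\text{for }t,r\in(0,1].
\end{equation}
A uniform domain supports the scale-invariant Poincar\'e inequality on the sets $\Omega(x,r)$, with the gradient integrated over $\Omega(x,Cr)$; see \cite{BS}. By this and Jones's theorem \cite{J}, every $u\in H$ has an extension $\widehat u\in W^{1,2}_{\rm loc}(\R^n)$, linear in $u$, with $\|\nabla\widehat u\|_{L^2(\R^n)}\lesssim\|\nabla u\|_{L^2(\Omega)}$. In particular, $C_c^\infty(\R^n)$ is dense in $H$ and $H$ embeds compactly into $L^2(\Omega)$. The Poincar\'e inequality on Euclidean balls gives
\begin{equation}\label{poinc}
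\int_{B(x,3r)}\Big|\widehat u-\fint_Fu\Big|^2dy\lesssim r^2\int_\Omega|\nabla u|^2\qquad\text{if }F\subset\Omega(x,3r)\text{ and }|F|\gtrsim r^n.
\end{equation}
Quasi every point is a Lebesgue point of $\widehat u$ (see \cite[Chapter 6]{AH}). So the values of $u$ defined in the introduction agree q.e.\ on $\Ob$ with the quasicontinuous representative of $\widehat u$. They are compatible with truncations and with products of bounded functions, and a convergent sequence in $H$ has a subsequence that converges q.e.

For a ball $B$, let $H_0(B)$ be the closed subspace of all $\varphi\in H$ that vanish q.e.\ on $\Ob\setminus B$. It contains $H_c(B)$.

\begin{lemma}\label{le-trace}
Let $\gamma\in(0,2]$ and $0\le\nu\in\M^\gamma$ with $\|\nu\|_\gamma\le1$. Then $\nu$ vanishes on polar sets. There is $q=q(n,\gamma)>2$, equal to $2(n-2+\gamma)/(n-2)$ if $n\ge3$, such that, for $x\in\Ob$, $r\in(0,1]$, and $\varphi\in H$,
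$$\left(r^{2-n-\gamma}\int_{B(x,r)}|\varphi|^q\,d\nu\right)^{2/q}\lesssim r^{2-n}\int_\Omega\left(|\nabla\varphi|^2+r^{-2}\varphi^2\right).$$
If $r<1/4$ and $\varphi\in H_0(B(x,r))$, then also $\int_\Omega\varphi^2\lesssim r^2\int_\Omega|\nabla\varphi|^2$.
\end{lemma}

\begin{proof}
Adams's inequality (see \cite[Section 7.2]{AH}) states that $\|\psi\|_{L^q(\nu')}\lesssim\|\nabla\psi\|_{L^p(\R^n)}$ for compactly supported $\psi$, provided that $1<p<n$, $q>p$, and $\nu'(B(y,t))\le t^{q(n-p)/p}$ for all balls. We use it with $q(n-p)/p=n-2+\gamma$. If $n\ge3$ we take $p=2$. If $n=2$ we take $p<2$ so close to $2$ that $q>2$. Dilate $B(x,r)$ to the unit ball, and let $\nu'$ be the image of $r^{2-n-\gamma}\nu|_{B(x,r)}$. The inequality shows that $\nu'$ does not charge polar sets. Apply it to $\eta\widehat\varphi$, where $\eta$ is a cutoff between $B(x,r)$ and $B(x,2r)$, and use \eqref{poinc} with $F=\Omega(x,r)$. This proves the first estimate.

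If $r<1/4$, then, as $\Omega$ is connected and has diameter $1$, there is $y\in\Omega$ with $|y-x|=2r$. The second estimate is \eqref{poinc} with $F=\Omega(y,r)$.
\end{proof}

We call $v$ a \emph{Neumann subsolution} in $U$ if $\eta v\in H$ for all $\eta\in C_c^\infty(U)$ and $\E(v,\varphi)\le0$ for all $0\le\varphi\in H_c(U)$. \emph{Neumann supersolutions} and \emph{solutions} are defined accordingly.

\begin{lemma}\label{le-moser}
There exist structural constants $K\ge5M_0+5$, $p_0\in(1,2)$, and $\alpha_0\in(0,1)$ such that the following hold for $x\in\Ob$ and $r\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If $v\ge0$ is a Neumann subsolution in $B(x,2r)$ and $p>0$, then $\sup_{\Omega(x,r)}v\lesssim(\fint_{\Omega(x,2r)}v^p)^{1/p}$.
\item[\rm(ii)] If $w\ge0$ is a Neumann supersolution in $B(x,Kr)$, then $(\fint_{\Omega(x,4r)}w^{p_0})^{1/p_0}\lesssim\inf_{\Omega(x,r)}w$.
\item[\rm(iii)] If $h$ is a Neumann solution in $B(x,r)$ and $\theta\in(0,1/2]$, then $\mathrm{osc}_{\Omega(x,\theta r)}h\lesssim\theta^{\alpha_0}\fint_{\Omega(x,r)}|h|$.
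\end{itemize}
\end{lemma}

This is the De Giorgi--Moser theory on the metric measure space $(\Ob,|\cdot|,\mathbf 1_\Omega\,dx)$, which is doubling and supports a Poincar\'e inequality; see \cite{KS,BM}. Since test functions need not vanish on $\pO$, the Caccioppoli inequalities hold on every ball, and the interior proofs of \cite[Theorems 8.17, 8.18, and 8.22]{GT} apply. As in those proofs, any $p_0<q/2$ is allowed, where $q>2$ is the Sobolev exponent. The constant $K$ is fixed from now on.

\begin{lemma}\label{le-sub}
If $u$ is a $\mu$-solution in $U$, then $|u|$ is a Neumann subsolution in $U$. In particular, $u$ is locally bounded on $U\cap\Ob$.
\end{lemma}

\begin{proof}
Let $T(t):=\max\{-1,\min\{t,1\}\}$ and let $0\le\varphi\in H_c(U)$ be bounded. For $k>0$, the function $\varphi T(ku)$ belongs to $V\cap H_c(U)$. Testing with it gives
$$\int T(ku)A\nabla u\cdot\nabla\varphi=-k\int_{\{|u|<1/k\}}\varphi A\nabla u\cdot\nabla u-\int\varphi uT(ku)\,d\mu\le0.$$
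Letting $k\to\infty$, we obtain $\E(|u|,\varphi)\le0$. Unbounded $\varphi$ are handled by truncation. Local boundedness follows from Lemma \ref{le-moser}(i).
\end{proof}

\begin{lemma}\label{le-exist}
Let $\gamma\in(0,2]$ and $\nu\in\M^\gamma$.
\begin{itemize}
\item[\rm(i)] Let $B=B(x,r)$ with $x\in\Ob$ and $r<1/4$. There is a unique $v_B\in V\cap H_0(B)$ such that $\E_\mu(v_B,\varphi)=\int\varphi\,d\nu$ for all $\varphi\in V\cap H_0(B)$. It satisfies $|v_B|\lesssim r^\gamma\|\nu\|_\gamma$. This also holds for $\mu=0$.
\item[\rm(ii)] There is $C_\mu$, depending only on $\Omega$ and $\mu$, such that $\|\varphi\|_H\le C_\mu\|\varphi\|_V$ on $V$. The solution $u_\nu$ exists, is unique, and satisfies $\|u_\nu\|_\infty\le C\|\nu\|_\gamma$, where $C$ depends also on $C_\mu$. If $\nu\ge0$, then $u_\nu\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\|\nu\|_\gamma=1$. By q.e.\ convergence and Fatou's lemma, $V$ is complete for the norm $\|\cdot\|_H+\|\cdot\|_V$.

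(i) Existence and uniqueness follow from Lemma \ref{le-trace} and the Lax--Milgram theorem. Let $\nu':=r^{2-n-\gamma}|\nu||_B$ and, for $k\ge0$, let $\Phi(k):=\nu'(\{v_B>k\})\le1$. Testing with $\varphi:=(v_B-k)^+$ and using Lemma \ref{le-trace}, we get
\begin{equation}\label{stamp}
\|\varphi\|^2_{L^q(\nu')}\lesssim r^{2-n}\int|\nabla\varphi|^2\lesssim r^\gamma\|\varphi\|_{L^q(\nu')}\Phi(k)^{1-1/q}.
\end{equation}
Hence $\Phi(l)\lesssim r^{\gamma q}(l-k)^{-q}\Phi(k)^{q-1}$ for $l>k$. Since $q-1>1$, Stampacchia's iteration lemma gives $\Phi(k)=0$ for $k=Cr^\gamma$. For this $k$, \eqref{stamp} yields $\varphi=0$. The same argument applies to $-v_B$.

(ii) Suppose that $\|\varphi_j\|_H=1$ and $\|\varphi_j\|_V\to0$. By compactness, a subsequence converges in $H$ and q.e.\ to a non-zero constant. Fatou's lemma then gives $\mu(\pO)=0$, a contradiction. So $C_\mu$ exists, and the Lax--Milgram theorem provides a unique $u_\nu$, with $\|u_\nu\|_H\le C$. For any ball $B$ as in (i),
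\begin{equation}\label{split}
u_\nu-v_B\ \text{ is a $\mu$-solution in }B.
\end{equation}
Using this with $r=1/5$, together with Lemmas \ref{le-sub} and \ref{le-moser}(i), we bound $\|u_\nu\|_\infty$. If $\nu\ge0$, testing with $u_\nu^-$ shows that $u_\nu^-=0$.
\end{proof}

We fix a closed ball $Q_0\subset\Omega$ and let $u_0$ be the solution with data $\mathbf 1_{Q_0}\,dx$. It is a bounded $\mu$-solution in $\R^n\setminus Q_0$. By interior regularity and the weak Harnack inequality, it is continuous and positive in $\Omega$. We also fix $R_0>0$ with $2KR_0<\mathrm{dist}(Q_0,\pO)$. The points $x_{R_0}$ lie in a compact subset of $\Omega$, so
\begin{equation}\label{u0}
\inf_{x\in\pO}u_0(x_{R_0})>0.
\end{equation}

Finally, it is immediate from \eqref{kappa} that
\begin{equation}\label{mono}
\kappa(x,r)\le(r'/r)^n\kappa(x',r')\qquad\text{if }B(x,r)\subset B(x',r').
\end{equation}
In particular, $r\mapsto r^n\kappa(x,r)$ is non-decreasing. Together with \eqref{kbound}, this shows that, for $\theta\in(0,1)$ and $\theta^{N+1}R<r\le\theta^NR$,
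\begin{equation}\label{sum}
1+\sum_{j=0}^N\kappa(x,\theta^jR)\sim1+\W(x;r,R),
\end{equation}
with constants depending only on $n$ and $\theta$.

\section{Proof of Theorem \ref{th-holder}}\label{S3}

We first establish the estimate \eqref{two}.

\begin{proposition}\label{pro-two}
If $x\in\Ob$, $0<r\le R\le1/K$, and $u\ge0$ is a $\mu$-solution in $B(x,KR)$, then \eqref{two} holds with a structural constant $C$.
\end{proposition}

Its proof needs three lemmas. When $x$ and $u$ are given, we write
$$M(t):=\sup_{\Omega(x,t)}|u|,\qquad m(t):=\fint_{\Omega(x,t)}u,\qquad O(t):=\fint_{\Omega(x,t)}|u-m(t)|.$$
The first lemma is a Carleson estimate of a familiar kind; compare \cite[Lemma 3.3]{DDEMM} and \cite{H1,H2}.

\begin{lemma}\label{le-carleson}
Let $x\in\Ob$, $r\le1/K$, and let $u\ge0$ be a $\mu$-solution in $B(x,Kr)$. Then
$$M(2r)\lesssim u(x_r)\lesssim m(r)\le M(r).$$
\end{lemma}

\begin{proof}
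Join $y\in\Omega(x,4r)$ to $x_r$ by a curve as in Assumption \ref{A}. For $z$ on this curve, the ball $B(z,\min\{\delta(z),r\})$ lies in $\Omega(x,Kr)$. The curve is covered by a chain of at most $C\log(2+r/\delta(y))$ of these balls with their radii halved. The interior Harnack inequality therefore gives $u(y)\lesssim(1+r/\delta(y))^Nu(x_r)$ with $N$ structural. By \eqref{porous}, we obtain $\fint_{\Omega(x,4r)}u^p\lesssim u(x_r)^p$ for $p:=\vartheta/(2N)$. Lemmas \ref{le-sub} and \ref{le-moser}(i) now give the first inequality. The second is the Harnack inequality in $B(x_r,c_0r)$.
\end{proof}

\begin{lemma}\label{le-decay}
Let $x\in\Ob$, $R\le1$, and let $u$ be a bounded $\mu$-solution in $B(x,R)$. Then
\begin{equation}\label{step}
\kappa(x,r)M(Kr)^2+r^{2-n}\int_{B(x,r)}u^2\,d\mu\lesssim M(Kr)\,[M(Kr)-M(r)]\qquad\text{for }r\le R/K
\end{equation}
and
\begin{equation}\label{decay}
M(r)\lesssim e^{-c\W(x;r,R)}M(R)\qquad\text{for }r\le R.
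\end{equation}
\end{lemma}

\begin{proof}
To prove \eqref{step}, we may assume that $M(Kr)=1$. For $\epsilon>0$, let $w:=1-|u|+\epsilon$. This is a positive Neumann supersolution in $B(x,Kr)$, and $\ell:=\inf_{\Omega(x,r)}w=1-M(r)+\epsilon$. By Lemma \ref{le-moser}(ii),
\begin{equation}\label{wp}
\int_{\Omega(x,4r)}w^p\lesssim r^n\ell^p\qquad\text{for }p\in(0,p_0].
\end{equation}
Let $\zeta$ be a cutoff between $B(x,3r)$ and $B(x,4r)$. From $\E(w,\zeta^2w^{1-p_0})\ge0$ and Young's inequality, we get
$$\int\zeta^2w^{-p_0}|\nabla w|^2\lesssim r^{-2}\int_{\Omega(x,4r)}w^{2-p_0}\lesssim r^{n-2}\ell^{2-p_0}.$$
Since $|\nabla u|=|\nabla w|$ a.e., the Cauchy--Schwarz inequality and \eqref{wp} yield $\int_{\Omega(x,3r)}|\nabla u|\lesssim r^{n-1}\ell$. Now test the equation for $u$ with $\eta^2u$, where $\eta$ is a cutoff between $B(x,2r)$ and $B(x,3r)$. As $|u|\le1$, this gives
\begin{equation}\label{energy}
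\int_{\Omega(x,2r)}|\nabla u|^2+\int_{B(x,2r)}u^2\,d\mu\lesssim r^{-1}\int_{\Omega(x,3r)}|\nabla u|\lesssim r^{n-2}\ell.
\end{equation}
Let $\psi$ be a cutoff between $B(x,r)$ and $B(x,2r)$, and put $z:=\psi(1-|u|)$. On $B(x,r)$ we have $(1-z)^2=u^2$. Also $(1-|u|)^2\le w$. Hence $J_{x,r}(z)\lesssim r^{n-2}\ell$ by \eqref{wp} and \eqref{energy}. Letting $\epsilon\to0$ proves \eqref{step}.

By \eqref{step}, $M(t)\le e^{-c\kappa(x,t)}M(Kt)$ for $t\le R/K$. Iterating this over $t=K^{-j}R$ and using \eqref{sum}, we obtain \eqref{decay}.
\end{proof}

\begin{lemma}\label{le-comp}
Let $x\in\Ob$, $r<1/4$, and let $u$ be a $\mu$-solution in $B(x,3r)$. There is a Neumann solution $h$ in $B(x,r)$, non-negative if $u$ is, such that
$$\fint_{\Omega(x,r)}|u-h|\lesssim\kappa(x,r)M(2r).$$
\end{lemma}

\begin{proof}
Write $B:=B(x,r)$ and $M:=M(2r)<\infty$. Let $\eta$ be a cutoff between $B$ and $B(x,2r)$. By the Lax--Milgram theorem, there is $v\in H_0(B)$ such that $h:=u+v$ satisfies $\E(h,\varphi)=0$ for all $\varphi\in H_0(B)$. If $u\ge0$, then $(\eta u+v)^-\in H_0(B)$, and testing with it shows that $h\ge0$.

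We estimate $v$ by duality. Lemma \ref{le-exist}(i), with $A^T$, $\mu=0$, and $\gamma=2$, provides $g\in H_0(B)$ such that
$$\E(\varphi,g)=\int\varphi\,\mathrm{sgn}\,v\quad\text{for all }\varphi\in H_0(B),\qquad|g|\lesssim r^2.$$
Thus
\begin{equation}\label{dual}
\int|v|=\E(v,g)=-\E(u,g).
\end{equation}
Truncation does not increase $J_{x,r}$, so the infimum in \eqref{kappa} may be taken over $0\le z\le1$. Fix such a $z\in H$ with $J:=J_{x,r}(z)<\infty$. Testing the equation for $u$ with $u(\eta z)^2$ and using Young's inequality, we find that
$$\int(\eta z)^2|\nabla u|^2+\int(\eta z)^2u^2\,d\mu\lesssim M^2\int|\nabla(\eta z)|^2\lesssim M^2J.$$
Since also $\int_B(1-z)^2u^2\,d\mu\le M^2J$, it follows that
\begin{equation}\label{c1}
\int_{\Omega(x,r)}z^2|\nabla u|^2+\int_Bu^2\,d\mu\lesssim M^2J.
\end{equation}
In the same way, testing the equation for $g$ with $gz^2$ gives
\begin{equation}\label{c2}
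\int z^2|\nabla g|^2\lesssim\int g^2|\nabla z|^2+\int|g|z^2\lesssim r^4J.
\end{equation}
The function $g(1-z^2)$ lies in $H_0(B)$, and its modulus is at most $Cr^2(1-z)$. So it belongs to $V\cap H_c(B(x,3r))$ and is a test function for $u$. Splitting $g=g(1-z^2)+gz^2$, we obtain
$$-\E(u,g)=\int_Bug(1-z^2)\,d\mu-\int z^2A\nabla u\cdot\nabla g-2\int gzA\nabla u\cdot\nabla z.$$
By the Cauchy--Schwarz inequality, \eqref{c1}, and \eqref{c2}, each of the three terms is at most $Cr^2MJ$ in modulus. We conclude by \eqref{dual}, taking the infimum over $z$.
\end{proof}

We shall combine Lemma \ref{le-comp} with the following observation. Let $t\le1$, let $u$ be integrable on $\Omega(x,t)$, let $h$ be a Neumann solution in $B(x,t)$, and let $\theta\le1/2$. Then $O(\theta t)\le2\fint_{\Omega(x,\theta t)}|u-h|+2\,\mathrm{osc}_{\Omega(x,\theta t)}h$. Applying Lemma \ref{le-moser}(iii) to $h-m(t)$, we get
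\begin{equation}\label{camp}
O(\theta t)\le C_1\theta^{\alpha_0}O(t)+C_1\theta^{-n}\fint_{\Omega(x,t)}|u-h|,
\end{equation}
where $C_1$ is structural.

\begin{proof}[Proof of Proposition \ref{pro-two}]
The upper bound follows from \eqref{decay} and Lemma \ref{le-carleson}. For the lower bound, we may assume that $u(x_R)>0$. By Lemma \ref{le-carleson},
\begin{equation}\label{doub}
0<M(2t)\sim M(t)\sim m(t)\qquad\text{for all }t\le R.
\end{equation}
Let $\rho(t):=O(t)/m(t)$, so that $\rho(t)\le2$. We claim that, for a structural $\theta\in(0,1/K]$,
\begin{equation}\label{rel}
\rho(\theta t)\le\tfrac12\rho(t)+C\kappa(x,t)\qquad\text{for all }t\le R.
\end{equation}
Let $h\ge0$ be given by Lemma \ref{le-comp} in $B(x,t)$. By \eqref{doub}, $d:=\fint_{\Omega(x,t)}|u-h|\lesssim\kappa(x,t)m(t)$. For any $\theta\le1/K$, Lemma \ref{le-moser}(ii) and \eqref{doub} give
$$m(\theta t)\ge\inf_{\Omega(x,t/K)}h-C\theta^{-n}d\ge c\,m(t/K)-C\theta^{-n}d\ge[2c_1-C_2\theta^{-n}\kappa(x,t)]\,m(t),$$
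where $c_1$ and $C_2$ do not depend on $\theta$. Now fix $\theta$ with $C_1\theta^{\alpha_0}\le c_1/2$. If $C_2\theta^{-n}\kappa(x,t)\le c_1$, then $m(\theta t)\ge c_1m(t)$, and \eqref{rel} follows on dividing \eqref{camp} by $m(\theta t)$. Otherwise $\kappa(x,t)\gtrsim1$, and \eqref{rel} holds because $\rho\le2$. The claim is proved.

Let $t_j:=\theta^jR$ and choose $N$ with $t_{N+1}<r\le t_N$. Summing \eqref{rel} and using \eqref{sum}, we get
$$\sum_{j=0}^N\rho(t_j)\le4+C\sum_{j=0}^N\kappa(x,t_j)\lesssim1+\W(x;r,R).$$
On the other hand, $|m(t_j)-m(t_{j+1})|\lesssim O(t_j)$, and $m(t_{j+1})\gtrsim m(t_j)$ by \eqref{doub}. Hence
$$\log\frac{m(t_j)}{m(t_{j+1})}\le\frac{m(t_j)-m(t_{j+1})}{m(t_{j+1})}\lesssim\rho(t_j).$$
Summing over $j<N$ gives $m(t_N)\gtrsim e^{-C\W(x;r,R)}m(R)$. Since $m(r)\sim m(t_N)$ and $m(R)\sim u(x_R)$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-holder}]
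Existence, uniqueness, and boundedness are in Lemma \ref{le-exist}. In this proof the constants may also depend on $\Omega$, $\mu$, and the constants in the statement being assumed, but not on $x$ or $r$. The implication (i)$\Rightarrow$(ii) follows by considering $u_0$.

(iii)$\Rightarrow$(i). Let $\|\nu\|_\gamma=1$ and $u:=u_\nu$, so that $\|u\|_\infty\lesssim1$. Let $d(x,r)$ be the infimum of $\fint_{\Omega(x,r)}|u-h|$ over all Neumann solutions $h$ in $B(x,r)$. We claim that there exist $\varepsilon_1,r_1>0$ such that
\begin{equation}\label{approx}
d(x,r)\lesssim r^{\varepsilon_1}\qquad\text{for all }x\in\Ob\text{ and }r\le r_1.
\end{equation}
By \eqref{split}, Lemma \ref{le-comp} applies to $u-v_{B(x,3r)}$ if $r<1/12$. With Lemma \ref{le-exist}(i), it gives
\begin{equation}\label{dk}
d(x,r)\lesssim\kappa(x,r)+r^\gamma.
\end{equation}
If $B(x,r)$ does not meet $\pO$, then $\kappa(x,r)=0$. If it contains a point $\xi\in\pO$, then $d(x,r)\lesssim d(\xi,2r)$. So it suffices to prove \eqref{approx} for $x\in\pO$.

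\emph{Case (1)} $\W(x;r,1)\le\frac\varepsilon2\log\frac1r$. Then \eqref{crit} gives $\kappa(x,r)\lesssim r^{\varepsilon/2}$, and \eqref{dk} applies.

\emph{Case (2)} $\W(x;r,1)>\frac\varepsilon2\log\frac1r$. Let $b:=\min\{1/2,\varepsilon/(4C_n)\}$ and $R:=r^b$, with $r_1$ so small that $R<1/4$. By \eqref{kbound}, $\W(x;R,1)\le\frac\varepsilon4\log\frac1r$, and therefore $\W(x;r,R)\ge\frac\varepsilon4\log\frac1r$. Taking $h=0$ and applying \eqref{decay} to $u-v_{B(x,R)}$, we obtain
$$d(x,r)\le\sup_{\Omega(x,r)}|u|\lesssim R^\gamma+e^{-c\W(x;r,R)}\le r^{b\gamma}+r^{c\varepsilon/4}.$$

This proves \eqref{approx}. If $\kappa(x,r)\lesssim r^\varepsilon$ on $\pO$, then \eqref{dk} alone gives \eqref{approx} with $\varepsilon_1=\min\{\varepsilon,\gamma\}$.

Let $\alpha\in(0,\alpha_0)$ with $\alpha\le\varepsilon_1$, and choose $\theta\le1/2$ with $C_1\theta^{\alpha_0}\le\theta^\alpha/2$. By \eqref{camp} and \eqref{approx},
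$$(\theta t)^{-\alpha}O(\theta t)\le\tfrac12t^{-\alpha}O(t)+C\qquad\text{for }t\le r_1.$$
Since $u$ is bounded, it follows that $O(t)\lesssim t^\alpha$ for all $x\in\Ob$ and $t\le1$. As $|\Omega(x,t)|\sim t^n$, Campanato's characterization of H\"older spaces yields $\|u\|_{C^{0,\alpha}(\Ob)}\lesssim1$. This proves (i) and the last assertion of the theorem.

(ii)$\Rightarrow$(iii). Let $u:=u_\nu\in C^{0,\alpha}(\Ob)$ be as in (ii). We may assume that $\alpha\le\gamma$. Let $x\in\pO$ and $r<1/(4K)$. Apply \eqref{step} to $u-v_{B(x,Kr)}$, which differs from $u$ by at most $Cr^\gamma$. Since $\kappa$ is bounded, we obtain
\begin{equation}\label{nec}
\kappa(x,r)\sup_{\Omega(x,r)}u\lesssim\sup_{\Omega(x,Kr)}u-\sup_{\Omega(x,r)}u+r^\gamma\lesssim r^\alpha.
\end{equation}
Next we bound $u$ from below. It is a non-zero, non-negative supersolution in $\Omega$, so $\inf_{Q_0}u>0$ by the interior weak Harnack inequality. Choose $c>0$ with $cu_0\le u$ on $Q_0$, and let $\varphi:=(cu_0-u)^+\in V$. Then
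$$\E_\mu(\varphi,\varphi)=\E_\mu(cu_0-u,\varphi)=c\int_{Q_0}\varphi-\int\varphi\,d\nu\le0.$$
Thus $u\ge cu_0$ in $\Omega$. By Proposition \ref{pro-two} and \eqref{u0}, there is $C_3\ge1$ such that
$\sup_{\Omega(x,r)}u\gtrsim e^{-C_3\W(x;r,1)}$ for $r\le R_0$. Combining this with \eqref{nec} and \eqref{kbound}, we find that, for small $r$,
$$\left[\kappa(x,r)e^{-\W(x;r,1)}\right]^{C_3}\lesssim\kappa(x,r)e^{-C_3\W(x;r,1)}\lesssim r^\alpha.$$
This is \eqref{crit} with $\varepsilon=\alpha/C_3$. For the remaining $r$, \eqref{crit} follows from \eqref{kbound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By H\"older's inequality, $\|f\sigma\|_\gamma\le C_\sigma^{1-1/p}\|f\|_{L^p(\sigma)}$ with $\gamma:=\tau-s/p\in(0,2)$. So the first assertion follows from Theorem \ref{th-holder}. If $\beta\in L^1(\sigma)$, then $1\in V$, and the solution with $f\equiv1$ satisfies $\int u\,d\mu=\sigma(\pO)>0$. Hence it is not zero, and Theorem \ref{th-holder}(ii) holds.
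\end{proof}

\section{Proof of Theorem \ref{th-harnack}}\label{S4}

\begin{proof}[Proof of Theorem \ref{th-harnack}]
Estimate \eqref{two} is Proposition \ref{pro-two}. For small $t$, Lemma \ref{le-moser}(ii) applied to $M(Kt)-u$ gives $0\le M(Kt)-m(t)\lesssim M(Kt)-M(t)$. The right-hand side tends to $0$ with $t$, because $M$ is monotone. So $u(x)=\lim_{t\to0}m(t)$ exists, and we may let $r\to0$ in \eqref{two}.

The implication (iii)$\Rightarrow$(ii) follows from \eqref{kbound}.

(ii)$\Rightarrow$(i). Let $x$, $R$, and $u$ be as in (i), and let $y\in\Ob\cap B(x,R)$. Then $u$ is a $\mu$-solution in $B(y,KR)$, and $\Omega(x,R)\subset\Omega(y,2R)$. By \eqref{two} and Lemma \ref{le-carleson},
\begin{equation}\label{point}
C^{-1}e^{-C\W(y;0,R)}\sup_{\Omega(x,R)}u\le u(y)\le\sup_{\Omega(x,R)}u.
\end{equation}
This holds for every $\mu$. Let $\xi\in\pO$ be a nearest point to $y$. We have $\kappa(y,t)=0$ for $t\le\delta(y)$, and $\kappa(y,t)\le2^n\kappa(\xi,2t)$ for $t>\delta(y)$ by \eqref{mono}. Hence $\W(y;0,R)\le2^n\W(\xi;0,1)$, and (i) follows from \eqref{point}.

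(i)$\Rightarrow$(iii). By (i) and \eqref{u0}, there is $c_\mu>0$ such that $u_0\ge c_\mu$ on $\Ob\cap B(x,R_0)$ for every $x\in\pO$. Apply \eqref{step} to $u_0$ with $r_j:=K^{-j}R_0$, $j\ge0$. The resulting sum telescopes:
$$c_\mu^2\sum_{j=0}^\infty r_j^{2-n}\mu(B(x,r_j))\lesssim\|u_0\|_\infty\sum_{j=0}^\infty[M(Kr_j)-M(r_j)]\le\|u_0\|_\infty^2.$$
This bounds $\int_0^{R_0}\mu(B(x,t))t^{1-n}\,dt$ uniformly in $x$. The term $j=0$ shows that $\mu$ is finite, which takes care of $t\in[R_0,1]$.
\end{proof}

\section{Proof of Theorem \ref{th-green}}\label{S5}

\begin{proof}[Proof of Theorem \ref{th-green}]
We construct $G$ in the manner of Gr\"uter and Widman \cite{GW}. For $t<\delta(x)$, let $0\le g_t\in V$ solve $\E_\mu(\varphi,g_t)=\fint_{B(x,t)}\varphi$ for all $\varphi\in V$. Then, for any $\nu\in\M^\gamma$,
\begin{equation}\label{gt}
\int g_t\,d\nu=\E_\mu(u_\nu,g_t)=\fint_{B(x,t)}u_\nu.
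\end{equation}
Taking for $\nu$ the Lebesgue measure on $\Omega$, we see that the $g_t$ are bounded in $L^1(\Omega)$. They are $\mu$-solutions for $A^T$ outside $\overline{B(x,t)}$. By Lemmas \ref{le-sub} and \ref{le-moser}(i), they are uniformly bounded, as $t\to0$, on compact subsets of $\Ob\setminus\{x\}$. For $\eta\in C_c^\infty(\R^n\setminus\{x\})$, testing with $\eta^2g_t$ then shows that $\eta g_t$ is bounded in $V$ as $t\to0$.

A diagonal argument gives a sequence $t\to0$ and a function $G(x,\cdot)\ge0$ such that $\eta g_t\to\eta G(x,\cdot)$ weakly in $V$ for every such $\eta$. The limit is a $\mu$-solution for $A^T$ in $\R^n\setminus\{x\}$. If $x\notin\mathrm{supp}\,\nu$, then $u_\nu$ is continuous at $x$, and \eqref{gt} passes to the limit and gives \eqref{rep}. Uniqueness follows from \eqref{rep} with $d\nu=\varphi\,dy$ and $\varphi\in C_c^\infty(\Omega\setminus\{x\})$.

We now prove \eqref{green}. Let $R:=r/(2K)$, $Q:=B(y_R,c_0R)$, and $Q':=B(x_R,c_0R)$. Put
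$$P_Q:=\sup\left\{\Big(\fint_Q\varphi\Big)^2:\ \|\varphi\|_V\le1\right\}.$$
A bump function supported in $Q$ shows that $P_Q\gtrsim r^{2-n}$. Clearly $P_Q\lesssim P(y,r)$, while \eqref{poinc} with $F=Q$ gives $P(y,r)\lesssim P_Q+r^{2-n}$. Hence $P(y,r)\sim P_Q\gtrsim r^{2-n}$.

Let $g\ge0$ be the solution with data $|Q|^{-1}\mathbf 1_Q\,dx$. The form $\E_\mu$ is bounded and coercive on $V$ with constants depending only on $\lambda$. Therefore
$$\fint_Qg=\E_\mu(g,g)\sim\|g\|_V^2\sim P_Q.$$
The function $g$ is a supersolution in $\Omega$. Any point of $Q$ is joined to any point of $Q'$ by a curve of length at most $Cr$ on which $\delta\gtrsim r$. So the interior weak Harnack inequality \cite[Theorem 8.18]{GT}, used a bounded number of times, gives $\fint_{Q'}g\sim\fint_Qg$. Moreover, $g$ is a $\mu$-solution in $B(x,KR)$, and $G(x,\cdot)$ is a $\mu$-solution for $A^T$ in $B(y,KR)$. By the interior Harnack inequality and \eqref{rep},
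$$g(x_R)\sim\fint_{Q'}g\sim P(y,r)\qquad\text{and}\qquad G(x,y_R)\sim\fint_QG(x,\cdot)=g(x).$$
Theorem \ref{th-harnack}, with inner radius $0$, compares $G(x,y)$ with $G(x,y_R)$, and $g(x)$ with $g(x_R)$. Multiplying the two comparisons and using $\W(\cdot\,;R,r)\lesssim1$, we obtain \eqref{green}.

Finally, the upper bounds for $P$ follow from $\|\varphi\|_H\le C_\mu\|\varphi\|_V$. For $n\ge3$ we apply the Sobolev and H\"older inequalities to $\widehat\varphi$, and for $n=2$ the Trudinger and Jensen inequalities.
\end{proof}

\section{Proofs of Theorems \ref{th-ac} and \ref{th-quant}}\label{S6}

Both theorems use an averaged bound for the Wiener integral. By \eqref{kbound}, $\W(y;0,r)$ is at most the Borel function
$$w_r(y):=\int_0^r\min\{C_n,\ t^{2-n}\mu(B(y,t))\}\,\frac{dt}t.$$

\begin{lemma}\label{le-avg}
Let $\mu$, $\sigma$, $x_0$, $r$, and $E$ be as in Theorem \ref{th-quant}. Then
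$\fint_Ew_r\,d\sigma\le\tau^{-1}[1+C_n\log\Lambda(E)]$.
\end{lemma}

\begin{proof}
For $t\le r$, Fubini's theorem gives $\int_E\mu(B(y,t))\,d\sigma(y)\le C_\sigma t^s\mu(B(x_0,2r))$. Hence
$$\fint_Ew_r\,d\sigma\le\int_0^r\min\left\{C_n,\ (t/r)^\tau\Lambda(E)\right\}\frac{dt}t.$$
Splitting the integral at $t=r\Lambda(E)^{-1/\tau}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ac}]
Since $\kappa(x,t)=0$ for $t\le\delta(x)$, we have $\W(x;0,1)<\infty$. By \eqref{green}, $G(x,y)=0$ if and only if $\W(y;0,1)=\infty$. This proves the first two assertions. If $\mu$ is finite, Lemma \ref{le-avg} shows that $w_{1/K}$ is $\sigma$-integrable on every surface ball of radius $1/K$. Hence $\W(\cdot\,;0,1)<\infty$ $\sigma$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-quant}]
Let $S:=\sup_{\Omega(x_0,r)}G(x,\cdot)$, which is finite, and positive by \eqref{green}. Applying \eqref{point} for the matrix $A^T$, we get
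$C^{-1}e^{-Cw_r(y)}S\le G(x,y)\le S$ for all $y\in\Delta$. By Jensen's inequality and Lemma \ref{le-avg},
$$C^{-1}\Lambda(E)^{-C}S\,\sigma(E)\le\omega^x(E)\le S\,\sigma(E),$$
where $C$ now depends also on $s$. Dividing this by the same estimate for $\Delta$ gives \eqref{quant}. The last assertion follows directly from \eqref{point} in the same way.
\end{proof}

\section{Proof of Proposition \ref{pro-ex}}\label{S7}

In this section the constants may depend on $s$, $C_\sigma$, $a$, and $b$.

\begin{lemma}\label{le-low}
Let $\sigma$ be as in Proposition \ref{pro-ex}, $\mu=\beta\sigma$, $x\in\pO$, and $r\in(0,1]$. If $\beta\ge L>0$ $\sigma$-a.e.\ on $B(x,r)$, then $\kappa(x,r)\gtrsim\min\{1,Lr^\tau\}$.
\end{lemma}

\begin{proof}
For any $z\in H$, Lemma \ref{le-trace} with $\gamma=\tau$ gives
$$1\lesssim r^{-s}\int_{B(x,r)}\left[z^2+(1-z)^2\right]d\sigma\lesssim\left(1+\frac1{Lr^\tau}\right)r^{2-n}J_{x,r}(z).$$
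It remains to take the infimum over $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-ex}]
(i) Write $\beta:=\beta_{a,b}$. There are three cases.

\emph{Case (1)} $a<\tau$. Then $\beta\in L^q(\sigma)$ for some $q>s/\tau$, and \eqref{crit} follows from \eqref{kbound}.

\emph{Case (2)} $a>\tau$, or $a=\tau$ and $b\le0$. Then $|y-x_0|^{-\tau}\lesssim\beta(y)\lesssim|y-x_0|^{-a-1}$. Let $\epsilon:=\tau/(2a+2)<1/2$, $x\in\pO$, and $r\le1/4$, so that $r\le r^\epsilon/2$. If $|x-x_0|\ge r^\epsilon$, then $\beta\lesssim r^{-\tau/2}$ on $B(x,r)$, and hence $\kappa(x,r)\lesssim r^{\tau/2}$. If $|x-x_0|<r^\epsilon$, then $\beta\gtrsim t^{-\tau}$ on $B(x,t)$ for every $t\in[r^\epsilon,1]$, and Lemma \ref{le-low} gives $\W(x;r,1)\ge c\epsilon\log(1/r)$. In both situations \eqref{crit} holds.

\emph{Case (3)} $a=\tau$ and $b>0$. By Lemma \ref{le-low},
\begin{equation}\label{klog}
\kappa(x_0,r)\gtrsim[\log(e/r)]^{-b}.
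\end{equation}
Points are polar. So, given $\epsilon>0$, there is $z_0\in C_c^\infty(\R^n)$ with $0\le z_0\le1$ and $\|z_0\|^2_{W^{1,2}(\R^n)}<\epsilon$ which equals $1$ on some ball $B(0,\theta)$. Using $z_0((\cdot-x_0)/r)$ in \eqref{kappa}, we get
$$\kappa(x_0,r)\le\epsilon+r^{2-n}\mu(B(x_0,r)\setminus B(x_0,\theta r))\le\epsilon+C_\theta[\log(e/r)]^{-b}.$$
Thus $\kappa(x_0,r)\to0$, and so $\W(x_0;r,1)=o(\log(1/r))$ as $r\to0$. Together with \eqref{klog}, this contradicts \eqref{crit}.

(ii) The divergence follows from \eqref{klog} with $b=1$. The function $t^\tau\log(e/t)$ is bounded on $(0,1]$, so $\inf\beta_{\tau,1}>0$. Summing over dyadic annuli gives $\int\beta_{\tau,1}^{s/\tau}\,d\sigma\lesssim\sum_{j\ge1}j^{-s/\tau}$, and $s/\tau>1$ when $n\ge3$.

(iii) Let $s':=s-\tau/2\in(n-2,s)$. For small $\ell>0$, let $\{y_i\}$ be a maximal $\ell$-separated subset of $\pO$, and put
$$\varrho:=\ell^{s/s'}<\ell/2,\qquad\theta:=(\varrho/\ell)^s,\qquad F:=\pO\cap\bigcup_iB(y_i,\varrho),\qquad\nu:=\theta^{-1}\sigma|_F.$$
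Then $\sigma(F)\lesssim\theta$ and $\nu(B(y_i,\varrho))\sim\ell^s=\varrho^{s'}$. Up to a constant, the $\nu$-measure of a ball of radius $t$ is at most $\theta^{-1}t^s$ if $t\le\varrho$, at most $\ell^s$ if $\varrho\le t\le\ell$, and at most $t^s$ if $\ell\le t\le1$. Each of these is at most $t^{s'}$. Hence $\|\nu\|_{\tau/2}\lesssim1$ uniformly in $\ell$.

Choose $\ell_k\to0$ such that the corresponding $\theta_k$ are at most $2^{-k}$, and let $F_k$ and $\nu_k$ be the corresponding sets and measures. Define
$$\beta:=1+\sum_{k\ge1}k\theta_k^{-1}\mathbf 1_{F_k}.$$
For $q\in(0,1)$, we have $\int\beta^q\,d\sigma\lesssim1+\sum_kk^q\theta_k^{1-q}<\infty$. The balls $B(y_i,\ell)$ cover $\pO$, and the balls $B(y_i,\varrho)$ are disjoint. By uniform continuity, it follows that
$$\|\varphi\|_{L^2(\sigma)}\lesssim\liminf_{k\to\infty}\|\varphi\|_{L^2(\nu_k)}\qquad\text{for }\varphi\in C_c^\infty(\R^n).$$
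By Lemma \ref{le-trace}, all these norms are at most $C\|\varphi\|_H$. So the inequality extends by density to every $\varphi\in H$. If $\varphi\in V$, then $\int\varphi^2\,d\nu_k\le k^{-1}\int\varphi^2\beta\,d\sigma\to0$, and hence $\varphi=0$ $\sigma$-a.e. Therefore $u_\sigma=0$, and $\omega^x(\pO)=u_\sigma(x)=0$ for every $x\in\Omega$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} D. R. Adams and L. I. Hedberg, Function Spaces and Potential Theory, Springer, Berlin, 1996.

\bibitem{AW} W. Arendt and M. Warma, The Laplacian with Robin boundary conditions on arbitrary domains, Potential Anal. 19 (2003), 341--363.

\bibitem{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, A new characterization of chord-arc domains, J. Eur. Math. Soc. 19 (2017), 967--981.

\bibitem{BM} A. Bj\"orn and N. Marola, Moser iteration for (quasi)minimizers on metric spaces, Manuscripta Math. 121 (2006), 339--366.

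\bibitem{BS} J. Bj\"orn and N. Shanmugalingam, Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces, J. Math. Anal. Appl. 332 (2007), 190--208.

\bibitem{CT} L. Carleson and V. Totik, H\"older continuity of Green's functions, Acta Sci. Math. (Szeged) 70 (2004), 557--608.

\bibitem{DM} G. Dal Maso and U. Mosco, Wiener criteria and energy decay for relaxed Dirichlet problems, Arch. Rational Mech. Anal. 95 (1986), 345--387.

\bibitem{DDEFMM} G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti, Robin Green function estimates and a model of mammalian lungs, arXiv:2507.13168.

\bibitem{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti, Dimension and structure of the Robin harmonic measure on rough domains, arXiv:2410.23914.

\bibitem{GZ} R. Gariepy and W. P. Ziemer, A regularity condition at the boundary for solutions of quasilinear elliptic equations, Arch. Rational Mech. Anal. 67 (1977), 25--39.

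\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, The Green function for uniformly elliptic equations, Manuscripta Math. 37 (1982), 303--342.

\bibitem{H1} T. Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.

\bibitem{H2} T. Hara, Boundary Harnack principle for $p$-harmonic functions on uniform domains, arXiv:2612.00618.

\bibitem{J} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{KS} J. Kinnunen and N. Shanmugalingam, Regularity of quasi-minimizers on metric spaces, Manuscripta Math. 105 (2001), 401--423.

\bibitem{L} J. Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, J. Korean Math. Soc. 35 (1998), 23--76.

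\bibitem{MP} S. Mayboroda and A. Pacati, Robin harmonic measure with a variable permeability parameter, arXiv:2510.22354.

\bibitem{N} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations 251 (2011), 860--880.

\bibitem{T} F. To\'okos, A Wiener-type condition for H\"older continuity of Green's functions, Acta Math. Hungar. 111 (2006), 131--155.

\bibitem{WYY} J. Wang, D. Yang and S. Yang, Robin problems of elliptic equations on rough domains: H\"older regularity, Green's functions, and harmonic measures, arXiv:2509.23073.

\end{thebibliography}
\end{document}
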